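\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{KdV-type equation with memory\\ for a smooth bottom of arbitrary shape and height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single equation of KdV-type is derived for shallow water waves over a smooth bottom which need not be small, slowly varying, localized or periodic. The bottom enters through variable coefficients and one explicit memory term. We prove that, in a norm which follows the leading wave, the equation approximates the full Euler equations on the KdV time scale $1/\e$. The error is $O(\e^{1-\kappa})$ for any $\kappa>0$, uniformly with respect to the bottom. It is $O(\e)$ if the slope has a bounded Sobolev norm along the path. We also bound from both sides the error made by dropping the memory term. For ripples on the scale of the wave, the local equation fails precisely when their height reaches the order $\sqrt\e$.
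\end{abstract}

\section{Introduction}\label{Int}

The wave which Scott Russell followed along a canal, and for which Korteweg and de Vries \cite{KdV} later found an equation, travelled over a level bed. Natural beds are uneven, and it is an old question whether one equation can still describe the wave. For slowly varying depth such an equation was derived by Kakutani \cite{Kak} and Johnson \cite{Joh}, among others.

Karczewska, Rozmej and Rutkowski \cite{KRR} proposed an equation for a general bottom function $h(x)$, see also \cite{KRI}. They expanded to the second order in three small parameters: the wave amplitude $\alpha$, the shallowness $\beta$ and the bottom amplitude $\delta$. Burde \cite{Bur} showed that the ordering of the bottom terms in that derivation is inconsistent. It was then found that the method gives a single local equation only for piecewise linear $h$ \cite{KR}.

The rigorous results known to us for $\alpha\sim\beta\sim\e$ also restrict the bottom strongly. Iguchi \cite{Igu} and Chazel \cite{Cha} justified KdV approximations for $\delta=O(\e)$. Israwi \cite{Isr} proved consistency of the variable depth KdV equation for slopes $O(\e)$ and curvatures $O(\e^2)$, and convergence under stronger assumptions. Accumulated reflection has been studied by asymptotic methods for periodic \cite{CM} and random \cite{ML,GMN,dB} bottoms.

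Here we make no expansion in $\delta$. Let $\alpha=\beta=\e$, and define the depth, the travel time and the local reflection coefficient by
\begin{equation}\label{defs}
d=1-\delta h,\qquad \xi(x)=\int_0^x\frac{dx'}{\sqrt{d(x')}},\qquad r=\frac{d_\xi}{4d}.
\end{equation}
For a wave launched to the right we obtain
\begin{multline}\label{main}
u_t+u_\xi+\frac{3\e}{4}\,d^{-5/12}\big(d^{-5/6}u^2\big)_\xi+\frac{\e}{6}\,d^{1/2}\big(d^{1/2}u\big)_{\xi\xi\xi}\\
+\,r(\xi)\int_0^t r(\xi+s)\,u(\xi+s,t-s)\,ds=0,
\end{multline}
where $d^{-1/4}u$ is the right-going part of the elevation. Theorem~\ref{T1} justifies this equation from the Euler equations for times of order $1/\e$. The depth only has to be bounded below and to have bounded derivatives, so the height and the slope of the bottom may both be of order one along the whole path. The estimate concerns the leading wave, and not the scattered field far behind it. Theorem~\ref{T2} shows when the last term of (\ref{main}) is needed.

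Several ingredients are classical. The splitting of the linear problem into two coupled waves is Bremmer's \cite{Bre}. The double reflection integral is the one behind the O'Doherty--Anstey theory of linear pulses \cite{OA,FGPS}, and statistical versions of it appear in \cite{ML,GMN}. Exponential weights for KdV are due to Kato \cite{Kat}, see also \cite{PW}. The new point is that, for every bottom, all other terms which couple nonlinearity or dispersion to the slope or to the reflected wave can be removed near the front, although they are formally as large as the KdV terms.

Section~\ref{Prel} contains the fluid equations and a Boussinesq system with an exact remainder. In Section~\ref{SubAp} we localize the front and estimate the reflected wave. In Section~\ref{nflat} the bottom terms are reduced and the main theorem is proved. Section~\ref{ex} treats the local equation and particular bottom shapes. The existence of the Euler solution is proved in the Appendix.

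\section{Equations for an ideal fluid over a non-flat bottom}\label{Prel}

We use the non-dimensional variables of \cite{KRR} with $\alpha=\beta=\e$. The case $\alpha<\beta$ is included by taking smaller data. The potential $\phi$ and the elevation $\eta$ satisfy
\begin{equation}\label{euler}
\begin{aligned}
\e\phi_{xx}+\phi_{zz}&=0 &&\text{for } \delta h<z<1+\e\eta,\\
\eta_t+\e\phi_x\eta_x-\e^{-1}\phi_z&=0 &&\text{at } z=1+\e\eta,\\
\phi_t+\tfrac12\e\phi_x^2+\tfrac12\phi_z^2+\eta&=0 &&\text{at } z=1+\e\eta,\\
\phi_z-\e\delta h_x\phi_x&=0 &&\text{at } z=\delta h .
\end{aligned}
\end{equation}
Let $\psi$ be the surface value of $\phi$, and put $v=\psi_x$, $q=\int\phi_x\,dz$ and $\cG\psi=-q_x$. In terms of $U=(\eta,\psi)$ the problem takes the usual form $U_t=\cF(U)$, namely
\begin{equation}\label{zak}
\eta_t=\cG\psi,\quad \psi_t=-\eta-\frac\e2v^2+\frac{\e^2}2(1+\e^3\eta_x^2)Z^2,\quad
Z=\frac{\cG\psi+\e\eta_xv}{1+\e^3\eta_x^2}.
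\end{equation}

Fix $M,\Lambda>0$ and a large integer $N$. The depth and the initial data $\eta^0,v^0$, which may all depend on $\e$, are assumed to satisfy
\begin{equation}\label{H}
\begin{gathered}
d\ge 1/M,\qquad \|d\|_{W^{N+1,\infty}}\le M,\\
\|(\eta^0,v^0)\|_{H^N}\le M,\qquad \int e^{\Lambda\xi}\,|(\eta^0,v^0)|^2\,dx\le M .
\end{gathered}
\end{equation}
Throughout, $\e$ is small. The constants $c,C>0$ depend neither on $\e$ nor on the particular bottom and data in (\ref{H}).

Put $H=d+\e\eta$ and flatten the fluid by $z=\delta h+\sigma H$, $0<\sigma<1$. With $\nabla=(\p_x,\e^{-1/2}\p_\sigma)$ and $z_x=\delta h_x+\sigma H_x$ we have
\begin{equation}\label{form}
\int\psi\,\cG\psi\,dx=\iint P\nabla\phi\cdot\nabla\phi\,dx\,d\sigma,\qquad
P=\begin{pmatrix}H&-\sqrt\e z_x\\-\sqrt\e z_x&(1+\e z_x^2)/H\end{pmatrix}.
\end{equation}
The matrix $P$ is elliptic uniformly in $\e$. Apply the Lax--Milgram lemma to $\phi-\psi$, differentiate in $x$, and read the $\sigma$-derivatives from the equation. This gives
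\begin{equation}\label{ell}
\|\phi_x\|_{H^k(\mathrm{fluid})}\le C(\|\eta\|_{H^{k+2}})\,\|v\|_{H^k}.
\end{equation}
The solution depends smoothly on $P\in W^{k,\infty}$, with uniform bounds. Hence, for $k\ge1$, the map
\begin{equation}\label{smooth}
H^{k+3}\times H^{k+1}\times W^{k+2,\infty}\ni(\eta,v,d)\longmapsto\cF\in H^k\times H^k
\end{equation}
is smooth. Its derivatives are bounded uniformly in $\e$ on bounded sets where $H\ge c$.

Integration of the Laplace equation from the bottom gives $\phi_z=-\e\,\p_x\int_{\delta h}^z\phi_x\,dz'$. A second integration, from the surface, gives
\begin{equation}\label{taylor}
\phi_x=v+\e J\phi_x=v+\e Jv+\e^2J^2\phi_x,\qquad
Jf=\p_x\int_z^{1+\e\eta}\p_x\int_{\delta h}^{z'}f\,dz''\,dz'.
\end{equation}
For $\eta=0$ one has $Jv=-\frac12(z-1)^2v_{xx}-(z-1)(dv)_{xx}$. Integrating (\ref{taylor}) over the depth, we obtain the exact Boussinesq system
\begin{equation}\label{bous}
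\eta_t+(dv+\e\eta v+\e Qv)_x=\e^2R_1,\qquad \psi_t+\eta+\tfrac12\e v^2=\e^2R_2,
\end{equation}
where
\[
Qv=\tfrac13(d^3v_x)_x+\tfrac12d^2d_{xx}v .
\]
By (\ref{zak}) and (\ref{taylor}), the values of $v,R_1,R_2$ at a point $x$ are built from finitely many derivatives of $d,\eta,\phi_x$ on the same vertical line. Each term contains $\phi_x$ or one of its derivatives as a factor. In particular, for some absolute integer $\ell\ge5$,
\begin{equation}\label{Rb}
\|(R_1,R_2)\|_{H^k}\le C(\|(\eta,v)\|_{H^{k+\ell}}).
\end{equation}

\begin{proposition}\label{P1}
For every $s$ there is $N$ such that, under (\ref{H}), problem (\ref{euler}) has a solution for $0\le t\le T_0/\e$ with $\|\eta\|_{H^s}+\|v\|_{H^{s-1}}\le C$. Here $T_0>0$ depends only on $s$ and $M$.
\end{proposition}

Existence on this time scale over large topography was proved with surface tension in \cite{MG}, and the case without surface tension is the subject of \cite{FM}. We claim no priority for it. The Appendix gives a proof in our scaling, because we need constants which depend only on supremum norms of the bottom. From now on $0\le t\le T/\e$, with $T\le T_0$ fixed.

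\section{Successive approximations near the front}\label{SubAp}

Put $\theta=\xi-t$. We first show that almost nothing travels ahead of the linear front.

\begin{lemma}\label{L1}
Let $n$ be given and $N$ be large enough. Then $\eta,v,R_1,R_2$ and their derivatives in $(x,t)$ up to order $n$ are bounded by $C\min(1,e^{-\Lambda\theta/4})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P1} and (\ref{ell})--(\ref{taylor}), any prescribed number of space and time derivatives of $\eta$, $\phi_x$ and $\phi_z/\e$ are bounded. Put
\[
\cT=\tfrac12(\phi_x^2+\phi_z^2/\e),\qquad \cE=\tfrac12\eta^2+\int\cT dz,\qquad p=-\phi_t .
\]
Equations (\ref{euler}) imply the energy law $\cE_t+\p_x\int p\phi_x\,dz=0$. For $\nu>0$ let $\mu=e^{\Lambda\theta}/(1+\nu e^{\Lambda\theta})$. Then $0<\mu'\le\Lambda\mu$ and $|\mu''|+|\mu'''|\le C\mu'$, uniformly in $\nu$. With $g=\mu'/d$ we get
\begin{equation}\label{flux}
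\frac{d}{dt}\int\mu\cE\,dx=\int\mu'\Big(\int\frac{p\phi_x}{\sqrt d}\,dz-\cE\Big)dx
\le\frac12\iint gp^2\,dz\,dx-\frac12\int\mu'\eta^2dx .
\end{equation}

The function $p$ satisfies the first and the last equation of (\ref{euler}). Thus $\Delta_\e p^2\ge0$, where $\Delta_\e=\e\p_x^2+\p_z^2$. With $y=z-\delta h$ define
\[
\omega=g\,\big[\tfrac12(H^2-y^2)+C_0\e(H-y)\big]\ge0 .
\]
Then $-\Delta_\e\omega=g(1+O(\e))$. On the surface $\omega=0$, and the outward conormal derivative is $\omega_z-\e^2\eta_x\omega_x=-g(d+O(\e))$. On the bottom it is $-\omega_z+\e\delta h_x\omega_x=g(C_0\e+O(\e))$, which is nonnegative for a large fixed $C_0$. Green's identity for $\omega$ and $p^2$ therefore gives
\[
\iint gp^2\,dz\,dx\le(1+C\e)\int\mu'\,p^2|_{\rm surface}\,dx .
\]
On the surface $p=\eta+\e\cT$. Since $\cT$ and $\cT_z$ are bounded, $\cT^2|_{\rm surface}\le C\int\cT dz$. Hence $p^2\le\eta^2+C\e\cE$ there, and (\ref{flux}) is at most $C\e\int\mu\cE\,dx$.

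At $t=0$, test the elliptic problem with $\mu(\phi-\psi)$ and use $\|\phi-\psi\|_{L^2_\sigma}\le\sqrt\e\,\|\nabla\phi\|_{L^2_\sigma}$. This gives $\iint\mu\cT\le C\int\mu v^2\le C$. Gronwall's lemma and the limit $\nu\to0$ yield $\int e^{\Lambda\theta}\cE\,dx\le C$.

On a unit cell in $(x,\sigma,t)$ the functions $\eta,\phi_x$ are therefore $O(e^{-\Lambda\theta/2})$ in $L^2$ and $O(1)$ in a high Sobolev norm. Halfway interpolation and Sobolev embedding give the claim for $\eta,\phi_x$. It follows for $v,R_1,R_2$ from their structure, noted after (\ref{bous}).
\end{proof}

Now we pass to the variable $\xi$ and introduce the right-going and left-going waves
\begin{equation}\label{ab}
a=\tfrac12(d^{1/4}\eta+d^{3/4}v),\qquad b=\tfrac12(d^{1/4}\eta-d^{3/4}v).
\end{equation}
Write $L_\pm=\p_t\pm\p_\xi$. The system (\ref{bous}) becomes
\begin{equation}\label{sys}
L_+a-rb=\e F_++\e^2R_+,\qquad L_-b+ra=\e F_-+\e^2R_-,
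\end{equation}
\begin{equation}\label{Fpm}
F_\pm=-\tfrac12d^{-1/4}(\eta v+Qv)_\xi\mp\tfrac14d^{1/4}(v^2)_\xi ,
\end{equation}
where $R_\pm$ obey the bounds of Lemma~\ref{L1}. We use norms which travel with the front,
\[
\|f\|_\lambda=\|e^{\lambda\theta}f\|_{L^2(d\xi)},\qquad \|f\|_{1,\lambda}=\|e^{\lambda\theta}f\|_{H^1(d\xi)},
\]
and write $\langle\cdot,\cdot\rangle_\lambda$ for the scalar product of the first one.

Two cases are treated together. In general we put $\gamma=\e^{-\kappa}$ with a fixed $\kappa\in(0,1)$. We put $\gamma=1$ if
\begin{equation}\label{slope}
\|r\|_{H^N(0,T/\e)}\le M .
\end{equation}
Define three classes of functions by the following bounds. They are required for $f$ and its derivatives, for every $\lambda\in(0,\Lambda/4)$, with $C$ depending on $\lambda$:
\[
\cB:\ \sup_t\|f\|_\lambda\le C;\qquad
\cS:\ f\in\cB,\ \int\|f\|_\lambda^2\,dt\le C\gamma;\qquad
\cI:\ f\in\cB,\ \int\|f\|_\lambda\,dt\le C\gamma .
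\]
The number of differentiations made below is an absolute constant. We start from a sufficiently large absolute order $n_0$ of derivatives and do not record its decrease.

The classes are stable under multiplication by smooth functions of $d$ and by the derivatives $r^{(j)}$. The inequality $\|fg\|_\lambda\le C\|f\|_{1,\lambda/2}\|g\|_{\lambda/2}$ and the length of the time interval give
\begin{equation}\label{alg}
\cB\cB\subset\cB,\quad \cB\cS\subset\cS,\quad \cB\cI\subset\cI,\quad \cS\cS\subset\cI,\quad \e\cB\subset\cI\subset\cS .
\end{equation}

Time derivatives commute with the bottom, so we work with
\[
a_k=\p_t^ka\quad(k\ge0),\qquad a_{-1}=\int_0^ta\,dt',
\]
and with $b_k$ defined in the same way. Time integration preserves $\cB$, because $\|\int_0^tf\,dt'\|_\lambda\le\int_0^te^{-\lambda(t-t')}\|f(t')\|_\lambda\,dt'$. So all $a_k,b_k$ lie in $\cB$, and (\ref{sys}) gives
\begin{equation}\label{lin}
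L_+a_k-rb_k\in\cI,\qquad L_-b_k+ra_k\in\cI\qquad(k\ge-1),
\end{equation}
even with $\gamma=1$. For $k\ge0$ these expressions lie in $\e\cB$. For $k=-1$ they also contain $a(\xi,0)$ and $b(\xi,0)$, whose norms decay like $e^{-\lambda t}$.

The next lemma says that the front cannot lose energy by reflection indefinitely.

\begin{lemma}\label{L2}
For $k\ge-1$ and $j\ge0$ one has $b_k\in\cS$ and $r^{(j)}a_k\in\cS$.
\end{lemma}

\begin{proof}
We use the identities
\begin{equation}\label{damp}
\langle L_+f,f\rangle_\lambda=\frac12\frac d{dt}\|f\|_\lambda^2,\qquad
\langle L_-f,f\rangle_\lambda=\frac12\frac d{dt}\|f\|_\lambda^2+2\lambda\|f\|_\lambda^2 .
\end{equation}
Multiply (\ref{lin}) by $a_k$ and $b_k$ and add. The terms with $r$ cancel, so $\int\|b_k\|_\lambda^2dt\le C$ for every bottom. Lemma~\ref{L1} gives $\int\|\p_\xi^ib_k\|_\lambda^2dt\le C/\e$ for $i\le n$, where we may take $n\ge n_0/\kappa$. By interpolation the last integral is $O(\e^{-\kappa})$ for $i\le n_0$. Thus $b_k\in\cS$ in the general case. Now $ra_k\in\cS$ by (\ref{lin}), and the identity
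\[
r^{(j)}a_k=L_+(r^{(j-1)}a_k)-r^{(j-1)}L_+a_k
\]
gives the rest by induction.

Under (\ref{slope}) we argue in the opposite order. By Lemma~\ref{L1}, $a_k$ and its derivatives, multiplied by $e^{\lambda\theta}$, are $O(e^{-c|\xi-t|})$. Integrating first in $t$ we get $r^{(j)}a_k\in\cS$ with $\gamma=1$; the points $\xi\notin(0,T/\e)$ contribute $O(1)$. Hence $L_-b_k\in\cS$. The second identity in (\ref{damp}), applied to $b_k$ and its derivatives, gives $b_k\in\cS$.
\end{proof}

\section{Variable bottom terms}\label{nflat}

Let $K(u)=K_1u+K_2(u)$, where
\[
K_1u=\tfrac16d^{1/2}(d^{1/2}u)_{\xi\xi\xi},\qquad K_2(u)=\tfrac34d^{-5/12}(d^{-5/6}u^2)_\xi .
\]
The powers of $d$ are placed so that $\int uK(u)\,d\xi=0$.

In $F_\pm$ and $K(a)$ we eliminate the $\xi$-derivatives by means of $d_\xi=4dr$ and
\[
\p_\xi a_k=-a_{k+1}+rb_k,\qquad \p_\xi b_k=b_{k+1}+ra_k\qquad(\text{modulo }\e\cB).
\]
Modulo $\e\cB$ they become finite sums of monomials. Each monomial consists of a coefficient $f(d)$, possibly some factors $r^{(j)}$, and one or two factors $a_k,b_k$ with $k\ge0$. Call it \emph{mixed} if it contains some $r^{(j)}$ or $b_k$. By Lemma~\ref{L2}, mixed monomials lie in $\cS$.

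The other monomials are found by treating $d$ as a constant and putting $b=0$ and $\p_\xi=-\p_t$. From (\ref{Fpm}), modulo mixed monomials and $\e\cB$,
\begin{equation}\label{pure}
\begin{aligned}
F_+&\equiv-\tfrac32d^{-5/4}aa_\xi-\tfrac16d\,a_{\xi\xi\xi}\equiv-K(a),\\
F_-&\equiv-\tfrac12d^{-5/4}aa_\xi-\tfrac16d\,a_{\xi\xi\xi}\equiv2G_t,\qquad
G=\tfrac18d^{-5/4}a^2+\tfrac1{12}d\,a_{tt}.
\end{aligned}
\end{equation}
The mixed monomials need not be small pointwise. They are removed by the following lemma.

\begin{lemma}\label{L3}
Every mixed monomial can be written as
\begin{equation}\label{rem}
L_+Y+rS+I,\qquad\text{with}\quad Y\in\cB,\quad rY\in\cS,\quad S\in\cS,\quad I\in\cI .
\end{equation}
\end{lemma}

\begin{proof}
Call functions of the form (\ref{rem}) removable. There are three steps.

(i) If $S\in\cS$, then $r^{(j)}S$ is removable. This follows by induction from
\[
r^{(j)}S=L_+(r^{(j-1)}S)-r^{(j-1)}L_+S .
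\]
By Lemma~\ref{L2}, it covers all monomials with two or more factors of type $r$, or with one of type $r$ and one of type $b$. Monomials with two factors of type $b$ lie in $\cS\cS\subset\cI$.

(ii) Consider $f(d)\,r^{(j)}m$, where $m$ is a product of one or two $a_k$. Here we allow $k\ge-1$. By (\ref{lin}) and Lemma~\ref{L2}, $L_+m\in r\cS+\cI$ and $r^{(i)}m\in\cS$. For $j=0$ choose $f_1$ with $4d\,f_1'(d)=f(d)$. Then
\[
f\,r\,m=L_+(f_1m)-f_1L_+m .
\]
For $j\ge1$,
\[
f\,r^{(j)}m=L_+(f\,r^{(j-1)}m)-4d\,f'\,r\,r^{(j-1)}m-f\,r^{(j-1)}L_+m .
\]
Both expressions are removable.

(iii) There remain the monomials $f(d)\,m\,b_k$ with $m=1$ or $m=a_l$. By (\ref{lin}),
\[
2b_k=(L_++L_-)b_{k-1}=L_+b_{k-1}-ra_{k-1}\qquad(\text{modulo }\cI).
\]
Hence, modulo $\cI$,
\[
2fm\,b_k=L_+(fm\,b_{k-1})-b_{k-1}L_+(fm)-f\,r\,m\,a_{k-1}.
\]
Here $fm\,b_{k-1}\in\cS$, the second term lies in $r\cS+\cI$, and the third is covered by (ii).
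\end{proof}

By (\ref{pure}) and Lemma~\ref{L3} we can write $F_++K(a)+rG=L_+Y+rS+I$. Moreover $F_--L_-G\in\cS$, since $L_-G=2G_t-L_+G$ and $L_+G\in\cS$. Define
\[
\tilde a=a-\e Y,\qquad \tilde b=b-\e G+\e S .
\]
Substituting in (\ref{sys}), and using $\e K_1Y\in\cI$, we obtain
\begin{equation}\label{nf}
L_+\tilde a-r\tilde b+\e K_1\tilde a+\e K_2(a)\in\e\cI,\qquad L_-\tilde b+r\tilde a\in\e\cS .
\end{equation}
Dropping the remainders, we arrive at the system
\begin{equation}\label{model}
L_+u+\e K(u)=rw,\qquad L_-w=-ru,\qquad (u,w)|_{t=0}=(a,b)|_{t=0}.
\end{equation}
Its second equation is solved by
\begin{equation}\label{w}
w(\xi,t)=b(\xi+t,0)-\int_0^tr(\xi+s)\,u(\xi+s,t-s)\,ds .
\end{equation}
So (\ref{model}) is the single equation (\ref{main}), with the known source $r(\xi)b(\xi+t,0)$ on its right side. The source vanishes for right-going data $v^0=\eta^0/\sqrt d$.

Fix $\lambda\in(0,\Lambda/8]$ and put
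\[
\tn f=\sup_{t\le T/\e}\|f\|_\lambda+\Big(\e\int_0^{T/\e}\|f\|_{1,\lambda}^2\,dt\Big)^{1/2}.
\]
We call a pair $(u,w)$ admissible if $e^{\lambda\xi}(u,w)\in C_tL^2$ and $e^{\lambda\xi}u\in L^2_tH^1$ on bounded time intervals.

\begin{lemma}\label{L4}
Problem (\ref{model}) has a unique global admissible solution for which $\int(u^2+w^2)\,d\xi$ does not exceed its initial value. Suppose that an admissible pair $(u',w')$ satisfies
\[
L_+u'-rw'+\e K_1u'+\e K_2(u'+y)=f_1,\qquad L_-w'+ru'=f_2,
\]
with $\|u'+y\|_{L^2}\le C$. Then the differences $e_1=u'-u$ and $e_2=w'-w$ obey
\begin{multline}\label{stab}
\tn{e_1}+\sup_t\|e_2\|_\lambda\le C\Big[\|(e_1,e_2)(0)\|_\lambda+\sup_t\|y\|_{1,\lambda}\\
+\int\|f_1\|_\lambda dt+\Big(\int\|f_2\|_\lambda^2dt\Big)^{1/2}\Big].
\end{multline}
The same holds if the coupling coefficient $r$ is replaced by $0$.
\end{lemma}

\begin{proof}
For $g=d^{1/2}e^{\lambda\theta}e_1$ we have
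\[
6\langle K_1e_1,e_1\rangle_\lambda=\int g\,(\p_\xi-\lambda)^3g\,d\xi=3\lambda\|g_\xi\|_{L^2}^2-\lambda^3\|g\|_{L^2}^2
\ge c\|e_1\|_{1,\lambda}^2-C\|e_1\|_\lambda^2 .
\]
After one integration by parts,
\begin{align*}
|\langle K_2(u'+y)-K_2(u),e_1\rangle_\lambda|
&\le C\|u'+y+u\|_{L^2}\,\|e^{\lambda\theta}(e_1+y)\|_{L^\infty}\|e_1\|_{1,\lambda}\\
&\le C\big(\|e_1\|_\lambda^{1/2}\|e_1\|_{1,\lambda}^{1/2}+\|y\|_{1,\lambda}\big)\|e_1\|_{1,\lambda}.
\end{align*}
The coupling terms cancel in the energy. By (\ref{damp}) and Young's inequality,
\begin{multline*}
\frac d{dt}\|(e_1,e_2)\|_\lambda^2+c\e\|e_1\|_{1,\lambda}^2+2\lambda\|e_2\|_\lambda^2\\
\le C\e\big(\|e_1\|_\lambda^2+\|y\|_{1,\lambda}^2\big)+2\|f_1\|_\lambda\|e_1\|_\lambda+C\|f_2\|_\lambda^2 ,
\end{multline*}
and Gronwall's lemma gives (\ref{stab}). The computation extends to admissible pairs by mollification. Indeed, the commutator of a mollifier with $K_1$ is uniformly bounded from $H^1$ to $H^{-1}$ and tends to zero strongly. Uniqueness follows.

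For existence, add $\nu\p_\xi^4u$ to the left side of the first equation. The $L^2$ norm of $(u,w)$ does not increase, so this semilinear parabolic problem is globally solvable. Its weighted norms are finite, as one sees with bounded truncations of the weight. Since $\int g(\p_\xi-\lambda)^4g\ge-8\lambda^4\|g\|_{L^2}^2$, the above inequality with $(u',w')=0$ gives bounds uniform in $\nu\le1$. By the Aubin--Lions lemma, $u$ converges in $L^2_{\rm loc}$ along a sequence $\nu\to0$, which suffices to pass to the limit. The same mollification gives continuity in time.
\end{proof}

We can now state the main result.

\begin{theorem}\label{T1}
For every $\kappa\in(0,1)$ there is $N$, and for all $M,\Lambda>0$ there is $T_0>0$, with the following property. Given $0<T\le T_0$ and $0<\lambda\le\Lambda/8$, there are $\e_0$ and $C$ such that, for $\e\le\e_0$ and for every bottom and data satisfying (\ref{H}), the Euler equations (\ref{euler}) have a solution on $[0,T/\e]$, and
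\begin{equation}\label{err}
\sup_{t\le T/\e}\Big(\big\|\eta-d^{-1/4}(u+w)\big\|_\lambda+\big\|v-d^{-3/4}(u-w)\big\|_\lambda\Big)+\tn{a-u}\le C\e^{1-\kappa}.
\end{equation}
Here $(u,w)$ is the solution of (\ref{model}). If (\ref{slope}) holds, the right side can be replaced by $C\e$.
\end{theorem}

\begin{proof}
The solution is given by Proposition~\ref{P1}. Apply Lemma~\ref{L4} to $(u',w')=(\tilde a,\tilde b)$ and $y=\e Y$. Then $u'+y=a$ is bounded in $L^2$, and by (\ref{nf}) the right side of (\ref{stab}) is $O(\e\gamma)$. The differences $\tilde a-a$ and $\tilde b-b$ lie in $\e\cB$. It remains to invert (\ref{ab}).
\end{proof}

In particular, the $L^2$ error of the elevation on the half-line $\xi\ge t-L$ is at most $Ce^{\lambda L}\e\gamma$.

For small $\delta$, the terms $u_t+u_\xi$, written for $\eta_+=d^{-1/4}u$ in the variable $x$, contain the first order bottom term $-\frac\delta2h\,\p_x\eta_+-\frac\delta4h_x\eta_+$. This agrees with Green's law and replaces the term $-\frac\delta2(h\eta)_x$ of \cite{KRR}.

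\section{The local equation and particular bottoms}\label{ex}

Without its memory term, (\ref{main}) is the variable depth KdV equation of \cite{Kak,Joh}, up to terms containing $\e$ times the slope or its derivatives. Let $\bar u$ be its solution,
\begin{equation}\label{loc}
L_+\bar u+\e K(\bar u)=0,\qquad \bar u|_{t=0}=a|_{t=0}.
\end{equation}
Its accuracy is governed by the number $\varrho=\int r^2d\xi$.

\begin{theorem}\label{T2}
In the setting of Theorem~\ref{T1}, let $v^0=\eta^0/\sqrt d$ and $|\eta^0(0)|\ge1/M$. Suppose that $r$ is supported in $[0,T/\e]$, satisfies (\ref{slope}), and $\|r_\xi\|_{L^2}\le M\|r\|_{L^2}$. If $T$ is small enough, independently of $\e$, then
\[
c\varrho-C\e\le\tn{a-\bar u}\le C(\varrho+\e).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L1}, for each $\lambda'\in(0,\Lambda/4)$,
\begin{equation}\label{ra}
\sup_t\|ra\|_{\lambda'}^2+\int\big(\|ra\|_{\lambda'}^2+\|L_-(ra)\|_{\lambda'}^2\big)dt\le C\|r\|_{H^1}^2\le C\varrho .
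\end{equation}

\emph{Upper bound.} By (\ref{nf}), $L_-\tilde b+ra\in\e\cS$, and $\tilde b=O(\e)$ at $t=0$. So (\ref{damp}) and (\ref{ra}) give $\int\|\tilde b\|_{\lambda'}^2dt\le C(\varrho+\e^2)$. Put $r_*(t)=\sup_\xi|r(\xi)|e^{-\lambda|\xi-t|/2}$. Then
\[
\int r_*^2\,dt\le C\|r\|_{H^1}^2,\qquad
\|r\tilde b\|_\lambda\le r_*\big(\|\tilde b\|_{\lambda/2}+\|\tilde b\|_{3\lambda/2}\big).
\]
Hence $\int\|r\tilde b\|_\lambda dt\le C(\varrho+\e)$. Now apply Lemma~\ref{L4} with zero coupling, treating $r\tilde b$ in (\ref{nf}) as a source.

\emph{Lower bound.} Put $D=\tn{a-\bar u}$. Since $\varrho\le M^2$, we may assume that $D$ is below a small constant. Lemma~\ref{L4}, applied to $a(\xi-t,0)$ with zero coupling, gives $\|\bar u-a(\xi-t,0)\|_\lambda\le CT$. So $a$ is within $D+CT$ of the translated initial profile. Its derivatives are bounded, and therefore $|a|\ge c$ for $|\xi-t|\le c$. It follows that $\int\|ra\|_\lambda^2dt\ge c\varrho$.

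Multiply the relation $ra+L_-b\in\e\cB$ by $e^{2\lambda\theta}ra$ and integrate by parts in $(\xi,t)$. By (\ref{ra}),
\[
c\varrho\le C\sqrt\varrho\,\Big(\|b(T/\e)\|_\lambda^2+\int\|b\|_\lambda^2dt+\e\Big)^{1/2}.
\]
Theorem~\ref{T1} gives $\|b-w\|_\lambda\le C\e$. Thus
\begin{equation}\label{low}
\varrho\le C(W+\e),\qquad W=\|w(T/\e)\|_\lambda^2+4\lambda\int\|w\|_\lambda^2dt .
\end{equation}
Subtracting the weighted energy identities of (\ref{model}) and (\ref{loc}), we find
\[
W=\big(\|\bar u\|_\lambda^2-\|u\|_\lambda^2\big)\big|_{t=T/\e}
+2\e\int\big(\langle K(\bar u),\bar u\rangle_\lambda-\langle K(u),u\rangle_\lambda\big)dt .
\]
By the formulas in the proof of Lemma~\ref{L4}, the integrand is at most $C\|u-\bar u\|_{1,\lambda}(\|u\|_{1,\lambda}+\|\bar u\|_{1,\lambda})$. Comparison with the zero solution gives $\tn u+\tn{\bar u}\le C$. Hence $W\le C\tn{u-\bar u}\le C(D+\e)$, and (\ref{low}) completes the proof.
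\end{proof}

We apply these results to the three kinds of bottom considered in \cite{KRR}. In each case the uneven part is taken smooth and contained in the path of the wave.

\emph{Ripples.} Let $h=\sin x$ on a stretch of length comparable to $T/\e$. Then $\varrho\asymp\delta^2/\e$. For $\delta=O(\e)$ the local equation has error $O(\e)$. For $\e\ll\delta\lesssim\sqrt\e$ its error has the exact order $\delta^2/\e$, so at $\delta\asymp\sqrt\e$ it does not tend to zero. Equation (\ref{main}) keeps the error $O(\e)$ in this whole range, and $O(\e^{1-\kappa})$ up to $\delta$ of order one.

\emph{Wells and humps.} For finitely many obstacles of fixed shape, $\varrho\asymp\delta^2$. If $\delta$ is fixed, the error of the local equation stays of order one as $\e\to0$, while that of (\ref{main}) is $O(\e)$.

\emph{Slopes.} For a fixed profile which changes the depth by an amount of order one, stretched over a distance $1\le L\lesssim1/\e$, one has $\varrho\asymp1/L$. The error of the local equation is $O(1/L)$, and has exactly this order when $L\ll1/\e$. The error of (\ref{main}) is $O(\e)$ for every such $L$.

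\section{Summary}

One equation of KdV-type, (\ref{main}), describes the leading long wave over any smooth bottom with bounded derivatives and depth bounded below. It is justified from the Euler equations on the KdV time scale, with constants which do not depend on the shape of the bottom. Under the assumptions of Theorem~\ref{T2}, its memory term can be dropped if and only if $\int r^2d\xi\to0$.

The equation is of the first order in $\alpha$ and $\beta$, and contains all orders in $\delta$. The error bound is absolute and is weighted towards the front. If strong scattering has moved most of the energy far behind the front, the bound says nothing about that energy. The constant $T_0$ comes from the existence proof, and the estimate (\ref{err}) holds for any fixed $T$ for which the bounds of Proposition~\ref{P1} persist.

\appendix
\section{Proof of Proposition \ref{P1}}

We construct a very accurate approximate solution and then allow losses of powers of $\e$ in the stability estimate, a strategy familiar from \cite{Gre}. Step~1 commutes the equations with their linear part, as is customary in singular limits (compare \cite{BM}).

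We may take $s\ge17$. We may also assume that $d-1$ has compact support. No constant below depends on that support, so the general case follows by cutting off $d-1$ and using local compactness.

We use two results from \cite{Lan}. Put $V=v-\e^2Z\eta_x$ and $\mathfrak a=1+\e^2(Z_t+\e VZ_x)$.
\begin{itemize}
\item The derivative of $\cG\psi$ with respect to $\eta$ in the direction $\zeta$ is $-\e^2\cG(Z\zeta)-\e(V\zeta)_x$ (Theorem~3.21).
\item For fixed $\e$ and bottom, (\ref{zak}) has a unique local solution. It continues as long as $H$ and $\mathfrak a$ are bounded below by a positive constant, and $\eta\in H^s$, $v\in H^{s-1}$ and $\p_x^s\psi-\e^2Z\p_x^s\eta\in H^{1/2}$ stay bounded (Theorem~4.16).
\end{itemize}

\emph{Step 1: an approximate solution.} Let $\Pi$ be the projection on wave numbers $|k|\le\e^{-1/(\ell+1)}$, and put $A=d+\e\Pi Q\Pi$. With the given data we solve
\[
\eta_t+(Av+\e\eta v)_x=\e^2\Pi R_1(\eta,v),\qquad \psi_t+\eta+\tfrac12\e v^2=\e^2\Pi R_2(\eta,v).
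\]
For $X=(\eta,v)$ this is a symmetrizable hyperbolic system with a smoothing, locally Lipschitz perturbation, so it is locally well posed. By (\ref{Rb}), the right sides are $O(\e)$ in $H^{2n+1}$ while $X$ is bounded in $H^{2n}$.

The operator $A$ is symmetric, and $A-d$ maps $H^j$ to $H^{j+1}$ with norm $O(\sqrt\e)$. Let $\mathcal LX=((Av)_x,\eta_x)$. Then $\mathcal L^{2n}$ equals the scalar operator $d^n\p_x^{2n}$ plus a uniformly bounded operator of order $2n-1$. So $\|X\|_{L^2}+\|\mathcal L^{2n}X\|_{L^2}$ is equivalent to $\|X\|_{H^{2n}}$. Both $Y=X$ and $Y=\mathcal L^{2n}X$ satisfy
\[
Y_t+\mathcal LY+\e\begin{pmatrix}v&\eta\\0&v\end{pmatrix}Y_x=O(\e)\quad\text{in }L^2 .
\]
Integration by parts shows that the energy $\int[Y_1^2+Y_2(A+\e\eta)Y_2]\,dx$ has derivative at most $\e\,C(\|X\|_{H^{2n}})$. Hence $X$ stays bounded in $H^{2n}$ for $t\le T_0/\e$.

Call this solution $U^{\rm a}$. Every term of its residual in (\ref{bous}) contains $1-\Pi$. For any prescribed $m$, a sufficiently large $n$ therefore gives
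\[
\|U^{\rm a}_t-\cF(U^{\rm a})\|_{H^{s+1}}\le C\e^m .
\]

\emph{Step 2: the linearized equation.} Let $U$ be the exact solution and $E=U-U^{\rm a}$. We work on an interval where $\|E\|_{H^{s-1}}\le1$. There $H\ge c$, and $\mathfrak a-1$, $\mathfrak a_t$, $\mathfrak a_x$ are $O(\e^2)$ by (\ref{smooth}).

For a variation $\dot U=(\dot\eta,\dot\psi)$ introduce Alinhac's good unknowns $(\zeta,\chi)=(\dot\eta,\dot\psi-\e^2Z\dot\eta)$ and the norm
\[
|\dot U|^2=\int(\mathfrak a\zeta^2+\chi\,\cG\chi+\e^2\chi^2)\,dx .
\]
Comparison of (\ref{form}) with the flat strip shows that $\int\chi\cG\chi$ is equivalent to $\int k^2(1+\sqrt\e|k|)^{-1}|\hat\chi|^2dk$. Thus
\begin{equation}\label{norms}
c\e\big(\|\zeta\|_{L^2}+\|\chi\|_{H^{1/2}}\big)\le|\dot U|\le C\min\big(\|\dot U\|_{H^1},\,\e^{-1/4}\|\dot U\|_{H^{1/2}}\big),
\end{equation}
and also $\|\chi\|_{H^{1/2}}\le C(|\dot U|+\|\chi\|_{L^2})$.

Let $\cA_0=\cF'(U)$. By the formula for the derivative of $\cG$, the good unknowns of $\cA_0\dot U$ are
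\begin{equation}\label{A0}
\big(\cG\chi-\e(V\zeta)_x,\ -(1+\e^3VZ_x)\zeta-\e V\chi_x\big).
\end{equation}
So the equation $\dot U_t=\cA_0\dot U$ reads
\[
\zeta_t+\e(V\zeta)_x=\cG\chi,\qquad \chi_t+\e V\chi_x=-\mathfrak a\zeta .
\]
In the derivative of $|\dot U|^2$ the terms $\mathfrak a\zeta\,\cG\chi$ cancel, and $P_t=O(\e)$. Testing the equation for the harmonic extension of $\chi$ with $V\p_x$ applied to that extension gives $|\int V\chi_x\cG\chi|\le C\int\chi\cG\chi$. Therefore
\begin{equation}\label{linest}
\dot U_t=\cA_0\dot U+f\qquad\text{implies}\qquad \frac d{dt}|\dot U|\le C\e|\dot U|+|f| .
\end{equation}

The iterated commutators of $\p_x$ with $\cG$ are the derivatives of the form (\ref{form}) under translations of $P$, so they are bounded by that form. Commuting once more and interpolating, we see that $\cG$ and these commutators map $H^\tau$ to $H^{\tau-1}$ with norm $O(\e^{-1/2})$ for $\frac12\le\tau\le\frac32$. Regularization by $(1-\nu\p_x^2)^{-1}$ then justifies (\ref{linest}) for all solutions of finite norm.

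\emph{Step 3: the error.} Put $y_0=|E|$ and $y_s=|\p_x^sE|$. By (\ref{smooth}),
\[
\|\cF(U)-\cF(U^{\rm a})-\cA_0E\|_{H^1}\le C\|E\|_{H^4}^2\le C\|E\|_{L^2}^{3/2}.
\]
Hence
\begin{equation}\label{y0}
y_0'\le C\e y_0+C(y_0/\e)^{3/2}+C\e^m .
\end{equation}

Let $\cA_{j+1}=[\p_x,\cA_j]$. The map $\cF$ commutes with simultaneous translations of $U$ and $d$, so the chain rule gives
\[
\p_x^s\cF(U)=\sum_{j=0}^4\binom sj\cA_j\p_x^{s-j}U+\mathcal R(U).
\]
Here $\mathcal R$ is a sum of derivatives of the map (\ref{smooth}), applied to derivatives of $d$ and to $\p_x^iU$ with $i\le s-5$. Subtracting the same identity for $U^{\rm a}$, we obtain
\[
\p_t\p_x^sE=\sum_{j=0}^4\binom sj\cA_j\p_x^{s-j}E+O\big(\|E\|_{H^{s-1}}+\e^m\big),
\]
with the remainder measured in $H^1$. For $j\ge2$, Step~2 gives $|\cA_j\p_x^{s-j}E|\le C\e^{-1}\|E\|_{H^{s-1/2}}$.

For $j=1$, let $(\zeta,\chi)$ be the good unknowns of $\p_x^{s-1}E$. Those of $\p_x^sE$ are $(\zeta_x,\chi_x+\e^2Z_x\zeta)$. By (\ref{A0}), those of $\cA_1\p_x^{s-1}E$ are
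\[
\big([\p_x,\cG]\chi-\e(V_x\zeta)_x-\e^2\cG(Z_x\zeta),\ -\e V_x\chi_x+\e^2Z_x\cG\chi-2\e^3V_xZ_x\zeta\big).
\]
The two terms with the factor $\e^2$ lose at most $\e^{-3/4}$ in the bounds of Step~2. Thus
\[
|\cA_1\p_x^{s-1}E|\le C\e y_s+C\e^{-1}\big(\|\chi\|_{H^1}+\|E\|_{H^{s-1/2}}\big).
\]
The last two norms are of lower order. Indeed, (\ref{norms}) gives
\[
\|E\|_{H^s}+\|\chi\|_{H^{3/2}}\le C(y_0+y_s)/\e,\qquad \|E\|_{L^2}\le Cy_0/\e,
\]
and $\|\chi\|_{H^{1/2}}\le C\|E\|_{H^{s-1/2}}$. Interpolation, Young's inequality and (\ref{linest}) now yield
\begin{equation}\label{ys}
y_s'\le C\e y_s+C\e^{-m_0}y_0+C\e^m,
\end{equation}
where $m_0$ depends only on $s$.

Choose $m=m_0+7$. Since $E=0$ initially, (\ref{y0}) gives $y_0\le C\e^{m-1}$ for $t\le T_0/\e$. Then (\ref{ys}) gives $y_s\le C\e^5$, so $\|E\|_{H^s}\le C\e^4$. This improves the assumption of Step~2 and verifies the continuation criterion. The solution therefore exists on $[0,T_0/\e]$ and satisfies the stated bound. \qed

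\end{document}
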